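\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Zeros of Stationary Gaussian Processes:\\ Variance and Asymptotic Normality without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of zeros of a stationary Gaussian process in a long interval, with no assumption on the covariance at infinity. We determine the order of its variance for every non-degenerate process for which this variance is finite, which proves a conjecture of Assaf, Buckley and Feldheim. We then give a necessary and sufficient condition on the spectral measure for the central limit theorem to hold. Both results come from a cancellation of Berry type that occurs in every Wiener chaos. The higher-order chaoses are controlled by splitting pairs of intervals into singular and non-singular ones, following the method of Dalmao, Nourdin, Peccati and Rossi for phase singularities of arithmetic random waves.
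\end{abstract}

\section{Introduction}

\subsection{Overview and main results}

Let $X=\{X(t):t\in\R\}$ be a non-constant, centred, stationary Gaussian process with continuous paths and covariance
$$r(t)=\E[X(0)X(t)]=\int_\R e^{i\lambda t}\rho(d\lambda).$$
The symmetric measure $\rho$ is its {\bf spectral measure}. We are interested in the fluctuations, as $T\to\infty$, of
$$N(T):=\#\{t\in[0,T]:X(t)=0\}.$$
This variable is integrable exactly when $\rho$ has a finite second moment. After rescaling $X$ and the time variable, we assume throughout that
\begin{equation}\label{norm}
\int\rho(d\lambda)=\int\lambda^2\rho(d\lambda)=1 .
\end{equation}
Rice's formula then reads $\E[N(T)]=T/\pi$; see \cite{Y}.

Our results are expressed through the signed measure $\nu$ and its Fourier transform $\mu$, defined by
$$\nu(d\lambda):=(1-\lambda^2)\rho(d\lambda),\qquad \mu(t):=r(t)+r''(t).$$
We call $X$ {\bf non-degenerate} if $\nu\ne0$. This excludes only the sinusoid $\xi_1\cos t+\xi_2\sin t$, for which $\Var N(T)$ is bounded. By \cite{CL,Ge}, $N(T)$ is square-integrable if and only if the {\bf Geman condition} holds, which can be written as
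\begin{equation}\label{geman}
\int_0^1\frac{|\mu(t)|}{t}\,dt<\infty .
\end{equation}
For $T\ge1$ and $j\in\Z$, set $\Delta_j:=[j/T,(j+1)/T)$ and
$$m_j(T):=|\nu|(\Delta_j),\qquad V(T):=T\int_0^T\mu(t)^2dt,\qquad
\widetilde N(T):=\frac{N(T)-T/\pi}{\sqrt{\Var N(T)}} .$$

\noindent{\it Conventions.} We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. Constants may depend on $\rho$ and on the order of the chaos under consideration, but never on $T$. The symbol $\Rightarrow$ denotes convergence in law, and $Z,\zeta_1,\zeta_2,\dots$ are independent standard Gaussian variables.

\begin{theorem}\label{main}
Let $X$ be non-degenerate and satisfy \eqref{norm} and \eqref{geman}.
\begin{enumerate}
\item[\rm1.] {\bf (Order of the variance)} For $T\ge1$,
$$\Var N(T)\asymp T\int_0^T\big(r(t)+r''(t)\big)^2dt\asymp T^2\sum_{j\in\Z}m_j(T)^2 .$$

\item[\rm2.] {\bf (Reduction to a quadratic functional)} Suppose that $\rho$ has no atoms, and put
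$$U_T:=\frac{1}{2\pi\sqrt{\Var N(T)}}\int_0^T\big(X'(t)^2-X(t)^2\big)dt .$$
Then, for every $u\in\R$, as $T\to\infty$,
$$\E\big[e^{iu\widetilde N(T)}\big]-\E\big[e^{iuU_T}\big]\,e^{-u^2(1-\Var U_T)/2}\to0 .$$

\item[\rm3.] {\bf (Criterion for asymptotic normality)} Let $T\to\infty$ along an arbitrary sequence. Then $\widetilde N(T)\Rightarrow Z$ if and only if
\begin{equation}\label{crit}
\rho(\{1\})=0\qquad\text{and}\qquad\frac{\max_jm_j(T)^2}{\sum_jm_j(T)^2}\to0 .
\end{equation}

\item[\rm4.] {\bf (Linear regime)} One has $\Var N(T)=O(T)$ if and only if $r+r''\in L^2(\R)$. In that case $\Var N(T)/T$ converges to a positive limit, and $\widetilde N(T)\Rightarrow Z$ if and only if $\rho(\{1\})=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The lower bound in Part 1 is due to Assaf, Buckley and Feldheim \cite{ABF}. They proved the upper bound under the mixing assumption
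\begin{equation}\label{mix}
\limsup_{t\to\infty}\ \max\big\{|r(t)|+|r'(t)|,\ |r'(t)|+|r''(t)|\big\}<1,
\end{equation}
and conjectured that it holds for all non-degenerate processes satisfying \eqref{geman}. Part 1 proves this conjecture.

\item The second condition in \eqref{crit} is of Lindeberg type: no frequency window of width $1/T$ may carry a positive fraction of the variance. To our knowledge, Part 3 is the first necessary and sufficient condition for the central limit theorem for $N(T)$.

\item The integral in Part 2 is the second chaotic component of $N(T)$, up to a factor. For smooth $X$, integration by parts turns it into $-\int_0^TX(X+X'')dt$ plus a boundary term, so it does not see the frequency $1$. This is the one-dimensional form of Berry's cancellation. We show that the frequency $1$ disappears from all other chaoses as well (Lemma \ref{cancel}).
\end{enumerate}
\end{remark}

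\subsection{Three examples}

\noindent{\it Fractal spectra.} Let $\rho$ be compactly supported, with $\rho([x-h,x+h])\asymp h^\alpha$ for $x$ in its support and $h\le 1$, where $0<\alpha<1$. Then $\max_jm_j\ll T^{-\alpha}$ and $\sum_jm_j^2\asymp T^{-\alpha}$. Hence $\Var N(T)\asymp T^{2-\alpha}$ and the central limit theorem holds. This covers the middle-thirds Cantor measure, whose covariance $r(t)=\prod_{k\ge1}\cos(\sqrt8\,3^{-k}t)$ does not tend to zero.

\smallskip
\noindent{\it Long memory.} Let $\rho$ have a compactly supported density which is of order $|\lambda\mp\lambda_0|^{-\beta}$ near $\pm\lambda_0$ and bounded elsewhere, with $0<\beta<1$. If $|\lambda_0|\ne1$, the variance is of order $T$, $T\log T$ or $T^{2\beta}$ according as $\beta<1/2$, $\beta=1/2$ or $\beta>1/2$. The central limit theorem holds exactly when $\beta\le1/2$. If $|\lambda_0|=1$, the variance is linear and the central limit theorem holds for every $\beta$.

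\smallskip
\noindent{\it A sinusoid plus noise.} Let $Y$ satisfy \eqref{norm} and \eqref{geman}, with a covariance that is square-integrable together with its first two derivatives. Let $X=\sqrt a(\xi_1\cos t+\xi_2\sin t)+\sqrt{1-a}\,Y$, where $\xi_1,\xi_2$ are independent standard Gaussians, independent of $Y$. Assumption \eqref{mix} fails once $a\ge1/\sqrt2$. By Part 4, the variance is linear for every $a\in(0,1)$, and the central limit theorem fails for every such $a$.

\subsection{Relation to previous work}

\underline{\it Central limit theorems for zeros.} After the work of Malevich \cite{M}, Cuzick \cite{Cu} and Slud \cite{S1} proved the central limit theorem under \eqref{geman} and $r,r''\in L^2(\R)$. The Wiener chaos approach is due to Slud \cite{S1,S2} and to Kratz and Le\'on \cite{KL}. The paper \cite{S2} also contains central and non-central limit theorems beyond the square-integrable case. Ancona and Letendre \cite{AL} and Gass \cite{G1} obtained asymptotics of higher moments for smooth processes with decaying correlations. Spectral sufficient conditions for functionals of Gaussian fields appear in \cite{MN,G2}. We know of no earlier limit theorem that applies to a general spectral measure.

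\medskip
\noindent\underline{\it Growth of the variance.} Lachi\`eze-Rey \cite{LR} proved that the variance grows at least linearly and gave a necessary condition for linear growth. The work closest to ours is \cite{ABF}. Its authors identified the role of $r+r''$ and of the frequency $1$. They showed that, up to boundary terms, the variance of each chaotic component is the integral of a multiple of $(r+r'')^2$, and they used \eqref{mix} to sum the resulting series. Lemma \ref{identity} below can be read as a closed form for that series.

\medskip
\noindent\underline{\it Cancellation and singular pairs.} Our strategy is taken from Dalmao, Nourdin, Peccati and Rossi \cite{DNPR}, who built on \cite{Be,ORW,KKW,MPRW}. They face a covariance that returns arbitrarily close to $1$. They call a pair of small squares singular when the field is strongly correlated on them. They bound each singular pair by the Cauchy--Schwarz inequality, count such pairs by a moment of the covariance, and sum the chaos series only on the other pairs.

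Two changes are needed here, because moments of $r$ can be far larger than $\Var N(T)$. We count singular pairs by $\int\mu^2$. On non-singular pairs we replace the diagram formula by an exact identity, which preserves the cancellation. For recent work on chaos expansions of monochromatic waves in higher dimension, see \cite{Gr,GPS}.

\subsection{Plan of the paper}

Section \ref{s:prel} contains preliminary material. Section \ref{s:struct} states the four propositions on which the proof rests. They are proved in Sections \ref{s:tail} and \ref{s:single}, and Theorem \ref{main} is deduced in Section \ref{s:end}.

\section{Preliminary results}\label{s:prel}

\subsection{Wiener chaos}

We refer to \cite{NP} for the notions used here. Let $\HH$ be the real Hilbert space of functions $h\in L^2(\rho;\mathbb C)$ with $h(-\lambda)=\overline{h(\lambda)}$, and let $I_q$ denote multiple Wiener--It\^o integrals over $\HH$. We realise
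$$X(t)=I_1(e^{it\lambda}),\qquad X'(t)=I_1(i\lambda e^{it\lambda}),$$
where $X'$ is the mean-square derivative. By \eqref{norm}, $J_t:=(X(t),X'(t))$ is a standard Gaussian vector of $\R^2$. The projection of $F$ on the $q$-th chaos is denoted by $F[q]$.

For a symmetric kernel $g$ of order $n\ge2$, let $\|g\|$ be its $L^2$ norm. Let $\|g\|_\op$ be the largest, over $1\le k<n$, of the norms of the integral operators $L^2(\rho^{\otimes k})\to L^2(\rho^{\otimes(n-k)})$ with kernel $g$. A contraction is a product of two such operators, so
\begin{equation}\label{contr}
\|g\otimes_kg'\|\le\|g\|_\op\|g'\|\qquad(1\le k<n).
\end{equation}
The following lemma is a variant of the fourth moment theorem \cite{NuP} and of the asymptotic independence criterion of \cite{NR}.

\begin{lemma}\label{gauss}
Let $F=I_2(g_2)$ and $G=\sum_{n=3}^pI_n(g_n)$. For $u\in\R$,
$$\big|\E e^{iu(F+G)}-e^{-u^2\E G^2/2}\,\E e^{iuF}\big|\le C_{p,u}\max_{n\ge3}\|g_n\|_\op\,\max_{n\ge2}\|g_n\|.$$
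\end{lemma}

\begin{proof}
Let $\varphi(y)=\E e^{iuF+iyG}$, and let $D$ and $L$ be the Malliavin derivative and the Ornstein--Uhlenbeck generator. Gaussian integration by parts gives
$$\varphi'(y)=-\E\Big[e^{iuF+iyG}\big\langle -DL^{-1}G,\ uDF+yDG\big\rangle\Big].$$
By the product formula, the scalar product equals $y\E G^2$ plus a finite combination of multiple integrals of contractions $g_n\otimes_kg_{n'}$ with $1\le k<\max(n,n')$ and $\max(n,n')\ge3$. Apply \eqref{contr} to the kernel of larger order. For $|y|\le|u|$, this bounds $|\varphi'(y)+y\E[G^2]\varphi(y)|$ by the right-hand side of the statement. It remains to integrate from $0$ to $u$.
\end{proof}

\subsection{The chaotic expansion of the number of zeros}

Let $\gamma$ be the standard Gaussian density on $\R^2$. Consider the distribution $\Phi(x,y):=\delta_0(x)|y|$, and let $\Phi_q$ be the component of degree $q$ in its Hermite expansion. The number $N(B)$ of zeros in a bounded interval $B$ satisfies
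\begin{equation}\label{chaos}
N(B)[q]=\int_B\Phi_q(J_t)\,dt .
\end{equation}
This is the expansion of \cite{S1,KL}. We recall why it needs nothing beyond \eqref{geman}.

The number of sign changes of $X$ along the dyadic subdivision of $B$ of mesh $h$ increases almost surely to $N(B)$ \cite{Y}, and hence converges in $L^2$. Let $x$ and $y$ be the normalised sum and difference of $X(t+h)$ and $X(t)$. They are independent standard Gaussians, and $(x,y)\to J_t$ in $L^2$, uniformly in $t$. A sign change between $t$ and $t+h$ is the event $\{|x|<\tau_h|y|\}$, where $\tau_h^2=(1-r(h))/(1+r(h))\sim h^2/4$. The Hermite coefficients of $h^{-1}{\bf1}\{|x|<\tau_h|y|\}$ converge to those of $\Phi$, and \eqref{chaos} follows.

The odd components vanish, $\Phi_0=1/\pi$, and $\Phi_2(x,y)=(y^2-x^2)/2\pi$. In spectral form, $N(T)[q]=I_q(f_q)$ with
\begin{equation}\label{kernel}
f_q(\lambda)=P_q(\lambda)\,K_T(\lambda_1+\dots+\lambda_q),\qquad
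P_q(\lambda):=\frac1{q!}\Big\langle\prod_{j=1}^q(\partial_x+i\lambda_j\partial_y)\Phi,\ \gamma\Big\rangle .
\end{equation}
Here $K_T(x):=\int_0^Te^{itx}dt$, so that $|K_T(x)|\le\min(T,2/|x|)$. The polynomial $P_q$ is symmetric and has degree at most one in each variable. For instance, $P_2=-(1+\lambda_1\lambda_2)/2\pi$.

\subsection{Spectral facts}

For a finite positive measure $\alpha$ on $\R$, put
$$[\alpha]_\infty:=\sup_x\alpha([x,x+1/T]),\qquad[\alpha]_2:=\Big(\sum_j\alpha(\Delta_j)^2\Big)^{1/2}.$$
Both quantities tend to $0$ as $T\to\infty$ if $\alpha$ has no atoms. Moreover,
\begin{equation}\label{conv}
[\alpha]_\infty\ll[\alpha]_2,\qquad[\alpha*\alpha']_\infty\le\alpha'(\R)[\alpha]_\infty,\qquad[\alpha*\alpha']_\infty\ll[\alpha]_2[\alpha']_2,
\end{equation}
the last bound by the Cauchy--Schwarz inequality.

\begin{lemma}\label{compare}
One has $\int_0^{1/2}\mu^2>0$. For $T\ge1$,
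$$V(T)\asymp\int_0^T(T-t)\mu(t)^2dt\asymp T^2\sum_jm_j(T)^2,\qquad T\ll V(T),\qquad V(2T)\ll V(T).$$
\end{lemma}

\begin{proof}
If $\mu$ vanished near $0$, then $r(t)=\cos t$ near $0$. The fourth moment of $\rho$ would equal $1$, so $\int(1-\lambda^2)^2d\rho=0$, which is excluded. Therefore $W(T):=\int_0^T(T-t)\mu^2dt\gg T$.

Put $\Sigma(T):=T^2\sum_jm_j^2$. We have
$$2W(T)=\iint|K_T(\lambda-\lambda')|^2\nu(d\lambda)\nu(d\lambda').$$
Replacing $\nu$ by $|\nu|$ changes this integral by $O(1)$. Indeed, for $|\lambda|<1<|\lambda'|$,
$$|K_T(\lambda-\lambda')|^2(1-\lambda^2)(\lambda'^2-1)\le\frac{8(1-|\lambda|)(|\lambda'|-1)(1+|\lambda'|)}{(|\lambda'|-|\lambda|)^2}\le2(1+|\lambda'|).$$
On $\Delta_j\times\Delta_{j'}$ we have $|K_T(\lambda-\lambda')|^2\ll T^2/(1+|j-j'|^2)$, and this is $\asymp T^2$ when $j=j'$. Hence $W\ll\Sigma\ll W+1\ll W$.

Finally $\Sigma(2T)\le4\Sigma(T)$, because the second grid refines the first. Together with $W(T)\le V(T)\le W(2T)$, this gives all the claims.
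\end{proof}

The vector $(r(t),-r'(t))$ lists the coordinates of $X(t)$ along the orthonormal pair $J_0$. Thus $r^2+r'^2\le1$. The next lemma shows that each near-equality contributes a fixed amount to $\int\mu^2$.

\begin{lemma}\label{recur}
There is $\eps\in(0,1)$ such that $r(t)^2+r'(t)^2>1-\eps$ implies $\int_t^{t+1}\mu^2\ge\frac12\int_0^1\mu^2$.
\end{lemma}

\begin{proof}
Otherwise the conclusion fails along a sequence $t_k$ with $(r(t_k),-r'(t_k))\to(\cos\theta,\sin\theta)$. Then $X(t_k)\to X(0)\cos\theta+X'(0)\sin\theta$ in $L^2$. Equivalently,
$$e^{i\lambda t_k}\to\cos\theta+i\lambda\sin\theta\quad\text{in }L^2(\rho).$$
Taking moduli gives $(1-\lambda^2)\sin^2\theta=0$ for $\rho$-almost every $\lambda$. By non-degeneracy, $\sin\theta=0$. So $e^{i\lambda t_k}\to\pm1$ in $\rho$-measure, and hence in $L^1(|\nu|)$. It follows that $\mu(t_k+\cdot)\to\pm\mu$ uniformly, a contradiction.
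\end{proof}

\section{Structure of the proof of Theorem \ref{main}}\label{s:struct}

\subsection{Controlling the higher-order chaoses}

The first step shows that finitely many chaoses carry almost all of the variance.

\begin{proposition}\label{p:tail}
For $T\ge1$ one has $\Var N(T)\asymp V(T)$. Moreover,
\begin{equation}\label{tail}
\lim_{p\to\infty}\ \limsup_{T\to\infty}\ \frac1{V(T)}\sum_{q>p}\Var\big(N(T)[q]\big)=0 .
\end{equation}
If $\mu\in L^2(\R)$, then $\Var N(T)/T$ converges.
\end{proposition}

Put $a:=\rho(\{-1,1\})<1$, and let $\rho_c$ be the restriction of $\rho$ to $\R\setminus\{-1,1\}$. We can write $X=X_a$, where
\begin{equation}\label{family}
X_b(t):=\sqrt b\,(\xi_1\cos t+\xi_2\sin t)+\sqrt{1-b}\,Y(t),\qquad0\le b<1 .
\end{equation}
Here $\xi_1,\xi_2,Y$ are independent, the $\xi_i$ are standard Gaussian, and $Y$ has spectral measure $\rho_c/(1-a)$. Each $X_b$ satisfies the assumptions of Theorem \ref{main}. Let $N_b(T)$ be its number of zeros in $[0,T]$. The next statement will rule out a Gaussian limit when $a>0$.

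\begin{proposition}\label{p:atom}
One has $\displaystyle\lim_{b\to1}\ \limsup_{T\to\infty}\ \Var N_b(T)/V(T)=0$.
\end{proposition}

\subsection{The individual chaotic components}

Assume now that $\rho_c$ has no atoms. Let $\G=\sigma(\xi_1,\xi_2)$ if $a>0$, and let $\G$ be trivial if $a=0$. Conditionally on $\G$, each $N(T)[q]$ is a finite sum of multiple integrals with respect to $Y$:
\begin{equation}\label{cond}
N(T)[q]=\sum_{n=0}^qI_n(g_{q,n}),\qquad g_{q,n}\in L^2(\rho_c^{\otimes n}).
\end{equation}
To see this, split $\HH$ according to the partition of $\R$ into $\{-1,1\}$ and its complement. The kernel $g_{q,n}$ is then a linear combination of the functions
$$(\lambda_1,\dots,\lambda_n)\mapsto f_q(\lambda_1,\dots,\lambda_n,e),\qquad e\in\{-1,1\}^{q-n}.$$
The coefficients are polynomials in $(\xi_1,\xi_2)$ that do not depend on $T$. If $a=0$, only $g_{q,q}=f_q$ appears.

\begin{proposition}\label{p:single}
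Assume that $\rho_c$ has no atoms. Fix an even $q\ge2$ and a value of $(\xi_1,\xi_2)$. As $T\to\infty$:
\begin{enumerate}
\item[\rm(i)] $\|g_{q,n}\|=O(1)$ for $n\le1$, and $\|g_{q,n}\|=O(V(T)^{1/2})$ for all $n$;
\item[\rm(ii)] $\|g_{q,n}\|_\op=o(V(T)^{1/2})$ for $n\ge3$.
\end{enumerate}
\end{proposition}

Thus only the quadratic part can have a non-Gaussian conditional limit. Its behaviour is governed by $\kappa(T):=T\max_jm_j(T)$.

\begin{proposition}\label{p:second}
Assume that $\rho$ has no atoms. Along any sequence $T\to\infty$, one has $\|f_2\|_\op=o(V(T)^{1/2})$ if and only if $\kappa(T)=o(V(T)^{1/2})$.
\end{proposition}

\section{The variance of higher-order chaoses}\label{s:tail}

\subsection{An identity for the two-point function}

For $s\in[0,1]$ and bounded intervals $B,B'$, set
$$C_s(B,B'):=\sum_{q\ge1}s^q\,\E\big[N(B)[q]\,N(B')[q]\big].$$
This is continuous in $s$, and $C_1$ is the covariance of $N(B)$ and $N(B')$. Working with $s<1$ avoids all degenerate Gaussian vectors. For such $s$, define the following functions of $t$:
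$$R:=sr,\qquad v:=1-\frac{R'^2}{1-R^2},\qquad c:=R-\frac{s\mu}v,\qquad\Theta_s:=\frac12\arcsin^2R .$$
The last definition is also used for $s=1$. Let $\psi(x):=\sqrt{1-x^2}+x\arcsin x$, so that $\psi'=\arcsin$ and $\psi''=(1-x^2)^{-1/2}$.

\begin{lemma}\label{identity}
Let $0\le s<1$. Then $|c|\le1$ and
\begin{equation}\label{id}
\pi^2C_s(B,B')=\int_B\int_{B'}(D_s-\Theta_s'')(t'-t)\,dt'dt,
\end{equation}
where
\begin{align}
D_s&:=\frac v{\sqrt{1-R^2}}\Big(\psi(c)-\psi(R)-\psi'(R)(c-R)\Big)\label{D1}\\
&\phantom{:}=\frac{s^2\mu^2}{v\sqrt{1-R^2}}\int_0^1\frac{(1-y)\,dy}{\sqrt{1-((1-y)R+yc)^2}} .\label{D2}
\end{align}
Furthermore,
\begin{equation}\label{Dbounds}
\frac{s^2\mu^2}2\le D_s\le\min\Big\{\frac{\mu^2}{1-R^2-R'^2},\ \frac{\pi|\mu|}{\sqrt{1-R^2}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y)=J_0$ and $(\tilde x,\tilde y)=sJ_t+\sqrt{1-s^2}\,J^*$, where $J^*$ is an independent standard Gaussian vector. Mehler's formula gives
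\begin{equation}\label{mehler}
\sum_{q\ge0}s^q\,\E[\Phi_q(J_0)\Phi_q(J_t)]=k_s(t):=\frac{\E\big[|y||\tilde y|\ \big|\ x=\tilde x=0\big]}{2\pi\sqrt{1-R^2}} .
\end{equation}
To justify this, replace $\delta_0$ by an approximate identity and pass to the limit. The $L^2(\gamma)$ norms of the Hermite components stay bounded, uniformly in $q$ and in the approximation, by Cram\'er's inequality $|H_k(x)|\ll\sqrt{k!}\,e^{x^2/4}$. By \eqref{chaos}, $C_s(B,B')$ is therefore the double integral of $k_s-\pi^{-2}$.

We have $\E x\tilde x=R$, $\E x\tilde y=R'=-\E y\tilde x$ and $\E y\tilde y=-R''$. Given $x=\tilde x=0$, both $y$ and $\tilde y$ have variance $v$, and their covariance is
$$-R''-\frac{RR'^2}{1-R^2}=-R''-R(1-v)=vc .$$
So $c$ is a correlation coefficient. Two standard Gaussians with correlation $c$ have absolute product moment $2\psi(c)/\pi$. Hence $\pi^2k_s=v\psi(c)/\sqrt{1-R^2}$. On the other hand,
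$$\Theta_s''=\frac{R'^2}{1-R^2}+\frac{\arcsin R}{\sqrt{1-R^2}}\Big(R''+\frac{RR'^2}{1-R^2}\Big)=1-v-\frac{vc\arcsin R}{\sqrt{1-R^2}} .$$
Since $\psi(R)+\psi'(R)(c-R)=\sqrt{1-R^2}+c\arcsin R$, we obtain $\pi^2k_s-1+\Theta_s''=D_s$. This proves \eqref{id}.

Formula \eqref{D2} is Taylor's formula with integral remainder. By concavity, $1-((1-y)R+yc)^2\ge(1-y)(1-R^2)$. So the integral in \eqref{D2} lies between $1/2$ and $(1-R^2)^{-1/2}$. Since $v\le1$ and $v(1-R^2)=1-R^2-R'^2$, this gives the lower bound and the first upper bound in \eqref{Dbounds}. The second upper bound follows from \eqref{D1} and $|\psi'|\le\pi/2$.
\end{proof}

\subsection{Singular pairs of intervals}

Let $Q_k:=[k\pi,(k+1)\pi]$ for $k\in\Z$, and let $\eps$ be as in Lemma \ref{recur}. The differences of points of $Q_k$ and $Q_0$ fill the support of $\Lambda_k(t):=(\pi-|t-k\pi|)_+$.

\begin{definition}
The pair $(Q_0,Q_k)$, or simply the integer $k$, is {\bf singular} if $r(t)^2+r'(t)^2>1-\eps$ for some $t$ with $|t-k\pi|\le\pi$.
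\end{definition}

\begin{lemma}\label{count}
If $T=M\pi$ with $M$ a positive integer, the number of singular $k$ with $|k|<M$ is $O(V(T)/T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{recur}, $\int_{(k-1)\pi}^{(k+2)\pi}\mu^2\gg1$ for each singular $k$. Their number is therefore $\ll\int_0^{2T}\mu^2\ll V(T)/T$, by Lemma \ref{compare}.
\end{proof}

For $s\in[0,1]$, define
\begin{equation}\label{dk}
d_s(k):=\pi^2C_s(Q_0,Q_k)+\Theta_s((k+1)\pi)-2\Theta_s(k\pi)+\Theta_s((k-1)\pi).
\end{equation}
This is continuous in $s$, and $d_0(k)=0$. By \eqref{id},
\begin{equation}\label{dk2}
d_s(k)=\int\Lambda_kD_s\,dt\qquad(s<1).
\end{equation}
For $T=M\pi$, stationarity and summation by parts give, for all $s\in[0,1]$,
\begin{equation}\label{sum}
\pi^2\sum_{q\ge1}s^q\Var\big(N(T)[q]\big)=\sum_{|k|<M}(M-|k|)\,d_s(k)+2\Theta_s(0)-2\Theta_s(T).
\end{equation}
Note also that $\sum_{|k|<M}(M-|k|)\Lambda_k(t)=(T-|t|)_+$.

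\subsection{Proof of Proposition \ref{p:tail}}

In this proof $\omega$ denotes a bounded function on $[0,1]$ with $\omega(s)\to0$ as $s\to1$. It may change from line to line, but does not depend on $k$ or $T$.

\smallskip
\noindent{\it The lower bound.} Take $B=B'=[0,T]$ in \eqref{id}. Using $\Theta_s(T)\le\Theta_s(0)$ and \eqref{Dbounds}, we get
$$\pi^2\Var N(T)\ge s^2\int_0^T(T-t)\mu^2dt .$$
By Lemma \ref{compare}, $\Var N(T)\gg V(T)$.

\smallskip
\noindent{\it The contribution of singular pairs.} For every $k$, the Cauchy--Schwarz inequality and stationarity yield
$$|C_1(Q_0,Q_k)-C_s(Q_0,Q_k)|\le\sum_{q\ge1}(1-s^q)\Var\big(N(Q_0)[q]\big)\le\omega(s),$$
because $N(Q_0)\in L^2$. Also $\sup_t|\Theta_1-\Theta_s|\le\omega(s)$. Hence $|d_1(k)-d_s(k)|\le\omega(s)$. By Lemma \ref{count},
\begin{equation}\label{sing}
\sum_{|k|<M,\ k\text{ singular}}(M-|k|)\,|d_1(k)-d_s(k)|\le\omega(s)V(T).
\end{equation}

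\noindent{\it The contribution of non-singular pairs.} Let $\mathcal K$ be the closure of the set of values of $(r,r',r'')$ at times when $r^2+r'^2\le1-\eps$. This set is compact. On $[0,1]\times\mathcal K$ we have $v\ge\eps$, $1-R^2\ge\eps$ and $|c|\le1$.

The factor multiplying $\mu^2$ in \eqref{D2} is thus a continuous function of $(s,r,r',r'')$ on $[0,1]\times\mathcal K$, by dominated convergence. It is therefore bounded and uniformly continuous. For non-singular $k$, formula \eqref{dk2} then extends to $s=1$, and
\begin{equation}\label{nonsing}
|d_1(k)-d_s(k)|\le\omega(s)\int\Lambda_k\mu^2dt .
\end{equation}

\noindent{\it Conclusion.} Combining \eqref{sum}, \eqref{sing} and \eqref{nonsing}, we find that for $T=M\pi$
$$\sum_{q\ge1}(1-s^q)\Var\big(N(T)[q]\big)\le\omega(s)V(T).$$
The choice $s=0$ gives $\Var N(T)\ll V(T)$. Next, $1-s^q\ge1-s^p$ for $q>p$. Letting $p\to\infty$ and then $s\to1$ gives \eqref{tail}.

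For general $T\ge1$, round $T$ up to a multiple of $\pi$. This changes $N(T)$ by $O(1)$ in $L^2$ and changes $V(T)$ by a bounded factor, so both conclusions persist.

Finally, let $\mu\in L^2(\R)$. By Lemma \ref{count}, only finitely many $k$ are singular. By \eqref{nonsing} with $s=0$, $\sum_k|d_1(k)|<\infty$. Then \eqref{sum} shows that $\Var N(T)/T\to\pi^{-3}\sum_kd_1(k)$. \qed

\subsection{Proof of Proposition \ref{p:atom}}

We mark the objects attached to $X_b$ with the index $b$, so that $X_0=Y$. Then
$$r_b=b\cos+(1-b)r_0,\qquad\mu_b=(1-b)\mu_0,\qquad\mu=(1-a)\mu_0 .$$
We call $k$ singular if it is singular for $Y$. As before, it suffices to take $T=M\pi$. We apply \eqref{sum} to $X_b$ with $s=1$.

Let $k$ be non-singular. On the support of $\Lambda_k$, the triangle inequality in $\R^2$ gives
$$\sqrt{r_b^2+r_b'^2}\le b+(1-b)\sqrt{1-\eps}\le1-(1-b)\eps/2 .$$
By \eqref{Dbounds} and \eqref{dk2}, $0\le d_{1,b}(k)\ll(1-b)\int\Lambda_k\mu_0^2$. These $k$ contribute $O((1-b)V(T))$ to \eqref{sum}.

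By Lemma \ref{count}, it remains to show that $\sup_k|d_{1,b}(k)|\to0$ as $b\to1$. Since $|r_b(k\pi)|\ge2b-1$, the second differences of $\Theta_{1,b}$ in \eqref{dk} tend to $0$ uniformly in $k$. By Cauchy--Schwarz, the covariance term in \eqref{dk} is largest in modulus at $k=0$. So it is enough to prove that $d_{1,b}(0)\to0$.

We have $1-r_b^2\ge1-|r_b|\ge b(1-|\cos t|)\ge\frac b2\sin^2t$. The last bound in \eqref{Dbounds} then gives, for $b\ge1/2$,
$$0\le d_{1,b}(0)\ll(1-b)\int_0^\pi\frac{(\pi-t)|\mu_0(t)|}{\sin t}\,dt .$$
The integral is finite by \eqref{geman}. \qed

\section{Investigation of the individual chaotic components}\label{s:single}

\subsection{Cancellation in every chaos}

\begin{lemma}\label{cancel}
Let $q\ge2$ be even. If $\lambda_2,\dots,\lambda_q\in\{-1,1\}$ and $\lambda_1+\dots+\lambda_q=0$, then $P_q(\lambda)=0$.
\end{lemma}

\begin{proof}
Put $\partial_\pm=\partial_x\pm i\partial_y$. For even $j$ with $|j|\le q$, let
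$$\beta_j:=\big\langle\partial_+^{(q+j)/2}\partial_-^{(q-j)/2}\Phi,\ \gamma\big\rangle .$$
We make three observations.

First, $\beta_{-j}=\beta_j$, because $\Phi$ is even in $y$.

Second, $\beta_0=0$. Indeed, for a radial test function $\chi(x^2+y^2)$,
$$\langle\Phi,\chi\rangle=\int_\R|y|\chi(y^2)\,dy=\frac1\pi\int_{\R^2}\chi(x^2+y^2)\,dx\,dy .$$
The function $(\partial_+\partial_-)^{q/2}\gamma$ is radial and has integral zero.

Third, $(\partial_+-\partial_-)^2\Phi=-4\partial_y^2\Phi=-8\delta_{(0,0)}$. Hence, for $|j|<q$, the difference $\beta_{j+2}-2\beta_j+\beta_{j-2}$ is a multiple of $\partial_+^k\partial_-^l\gamma(0)$ with $k-l=j$. Since $\gamma$ is rotation invariant, this vanishes for $j\ne0$.

Together, these give $\beta_j=|j|\beta_2/2$.

Now let $j=\lambda_2+\dots+\lambda_q$. It is odd, and $\lambda_1=-j$. Since $\partial_x-ij\partial_y=\frac{1-j}2\partial_++\frac{1+j}2\partial_-$,
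$$q!\,P_q(\lambda)=\frac{1-j}2\beta_{j+1}+\frac{1+j}2\beta_{j-1}=\frac{\beta_2}4\Big((1-j)|j+1|+(1+j)|j-1|\Big).$$
The last bracket vanishes whenever $|j|\ge1$.
\end{proof}

Let $w(x):=|1-x^2|/(1+x^2)$, and write $w_i=w(\lambda_i)$.

\begin{lemma}\label{pointwise}
For even $q\ge2$ and all $\lambda\in\R^q$,
$$|f_q(\lambda)|\ll\Big(1+|K_T(\lambda_1+\dots+\lambda_q)|\sum_{i\ne j}\sqrt{w_iw_j}\Big)\prod_{k=1}^q(1+\lambda_k^2)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $x=\lambda_1+\dots+\lambda_q$, and order the variables so that $w_1\ge w_2\ge\cdots\ge w_q$. We have $|xK_T(x)|\le2$ and $w_2\le\sqrt{w_1w_2}$. So it suffices to show that
$$|P_q(\lambda)|\ll(w_2+|x|)\prod_k(1+\lambda_k^2)^{1/2}.$$
If $w_2+|x|\ge1/2$, this holds because $P_q$ has degree at most one in each variable.

Otherwise, each $\lambda_k$ with $k\ge2$ lies within $O(w_2)$ of some $e_k\in\{-1,1\}$. Then $\lambda_1$ lies within $O(w_2+|x|)$ of $e_1:=-\sum_{k\ge2}e_k$. Lemma \ref{cancel} gives $P_q(e)=0$, and $P_q$ is Lipschitz on bounded sets.
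\end{proof}

\subsection{Proofs of Propositions \ref{p:single} and \ref{p:second}}

Assume that $\rho_c$ has no atoms. Let $\tau:=(1+\lambda^2)\rho_c$. This is a finite measure without atoms, and $w\tau=|\nu|$.

Fix $n\ge2$, two indices $i\ne j$ in $\{1,\dots,n\}$, and $l\in\R$. On $(\R^n,\tau^{\otimes n})$, consider the kernel
$$h(\lambda):=\sqrt{w_iw_j}\,\big|K_T(\lambda_1+\dots+\lambda_n+l)\big|.$$
Split the variables into two non-empty groups. For $k=1,2$, let $\alpha_k$ be the convolution of one measure for each variable in group $k$, namely $|\nu|$ for $\lambda_i$ and $\lambda_j$, and $\tau$ for the others.

\begin{lemma}\label{schur}
The $L^2$ norm of $h$ is $O(V(T)^{1/2})$. For every $A\ge1$, its operator norm with respect to the chosen splitting is
$$\ll AT\big([\alpha_1]_\infty[\alpha_2]_\infty\big)^{1/2}+\big(V(T)/A\big)^{1/2}.$$
\end{lemma}

\begin{proof}
By \eqref{conv} and Lemma \ref{compare},
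$$[\alpha_1*\alpha_2]_\infty\ll\big[\,|\nu|*|\nu|\,\big]_\infty\ll V(T)/T^2 .$$
Cover $\R$ by intervals of length $1/T$ and use $|K_T(x)|\le\min(T,2/|x|)$. This gives
$$\int h^2d\tau^{\otimes n}=\int|K_T(x+l)|^2(\alpha_1*\alpha_2)(dx)\ll V(T).$$
In the same way, the region $|x+l|>A/T$ contributes $O(V(T)/A)$ to this integral. The corresponding part of $h$ has operator norm at most its $L^2$ norm.

The remaining part of $h$ is at most $T\sqrt{W_1W_2}\,{\bf1}_E$. Here $E=\{|\lambda_1+\dots+\lambda_n+l|\le A/T\}$, and $W_k$ is the product of those of $w_i,w_j$ that belong to group $k$. Let $u_k$ be a function of the variables in group $k$. By Cauchy--Schwarz,
\begin{align*}
\int_E\sqrt{W_1W_2}\,|u_1u_2|\,d\tau^{\otimes n}
&\le\Big(\int_EW_2|u_1|^2d\tau^{\otimes n}\Big)^{1/2}\Big(\int_EW_1|u_2|^2d\tau^{\otimes n}\Big)^{1/2}\\
&\ll A\big([\alpha_1]_\infty[\alpha_2]_\infty\big)^{1/2}\|u_1\|\|u_2\|.
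\end{align*}
In the last step we integrated first over the group on which $u_k$ does not depend.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:single}]
Dividing a kernel by $\prod_k(1+\lambda_k^2)^{1/2}$ and replacing $\rho_c$ by $\tau$ preserves all its norms. Since $w(\pm1)=0$, Lemma \ref{pointwise} shows that $|g_{q,n}|$, after this division, is bounded by a constant times
$$1+(\text{a finite sum of kernels }h\text{ with integer }|l|\le q).$$
The sum is empty if $n\le1$. Part (i) now follows from Lemma \ref{schur}.

For (ii), let $n\ge3$ and fix a splitting. We claim that $[\alpha_1]_\infty[\alpha_2]_\infty=o(V(T)/T^2)$. There are two cases, and in both we use \eqref{conv} and Lemma \ref{compare}.
\begin{itemize}
\item The indices $i,j$ lie in the same group, say the first. Then $[\alpha_1]_\infty\ll V(T)/T^2$, while $[\alpha_2]_\infty\ll[\tau]_\infty=o(1)$.
\item They lie in different groups. As $n\ge3$, one group, say the first, contains a further variable. Then $[\alpha_1]_\infty\ll[\,|\nu|\,]_2[\tau]_2=o(V(T)^{1/2}/T)$, while $[\alpha_2]_\infty\ll V(T)^{1/2}/T$.
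\end{itemize}
A pointwise bound on a kernel implies the same bound for its operator norm. So Lemma \ref{schur} gives
$$\limsup_{T\to\infty}\|g_{q,n}\|_\op/V(T)^{1/2}\ll A^{-1/2}.$$
Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:second}]
For $n=q=2$ we have $\alpha_1=\alpha_2=|\nu|$. Lemmas \ref{pointwise} and \ref{schur} give
$$\|f_2\|_\op\ll1+A\kappa(T)+(V(T)/A)^{1/2}\qquad(A\ge1).$$
This proves one implication.

For the converse, fix $j$ with $\rho(\Delta_j)>0$ and put $x=j/T$. Test $f_2$ against the functions $e^{-iT\lambda/2}{\bf1}_{\Delta_j}(\lambda)$ and $e^{-iT\lambda'/2}{\bf1}_{-\Delta_j}(\lambda')$. The product of their norms is $\rho(\Delta_j)$. On $\Delta_j\times(-\Delta_j)$, the number $e^{-iT(\lambda+\lambda')/2}K_T(\lambda+\lambda')$ is real and lies in $[T/2,T]$. On the same set, both $1+\lambda\lambda'$ and $1-\lambda^2$ equal $1-x^2+O((1+|x|)/T)$. Hence
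$$\|f_2\|_\op\ge\frac{T}{4\pi}|\nu|(\Delta_j)-O\big((1+|x|)\rho(\Delta_j)\big).$$
The error term is bounded uniformly in $j$, by \eqref{norm}. Therefore $\kappa(T)\ll\|f_2\|_\op+1$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{s:end}

\subsection{Proof of Part 1}

Combine Proposition \ref{p:tail} with Lemma \ref{compare}. \qed

\subsection{Proof of Part 2}

We prove a conditional version, assuming only that $\rho_c$ has no atoms. For $F\in L^2$, let $F_{(n)}$ be the component of $F$ in the $n$-th chaos of $Y$, conditionally on $\G$. Fix $u\in\R$ and set
$$z(F)^2:=\sum_{n\ge3}\E[F_{(n)}^2\mid\G],\qquad
\mathcal R(F):=\E[e^{iuF}\mid\G]-e^{-u^2z(F)^2/2}\,\E[e^{iuF_{(2)}}\mid\G].$$
We claim that
\begin{equation}\label{struct}
\E\big|\mathcal R(\widetilde N(T))\big|\to0 .
\end{equation}
Let $\widetilde N^p$ be the projection of $\widetilde N(T)$ on the chaoses of $X$ of order at most $p$. Fix $(\xi_1,\xi_2)$. By Proposition \ref{p:single} and Part 1, the components of $\widetilde N^p$ with $n\le1$ tend to zero. By the same results, Lemma \ref{gauss} applies to the other components with a right-hand side that tends to zero. So $\mathcal R(\widetilde N^p)\to0$ pointwise, and in $L^1$ because $|\mathcal R|\le2$.

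The function $z\mapsto e^{-u^2z^2/2}$ is $|u|$-Lipschitz, and $|z(F)-z(F')|\le z(F-F')$. Hence
$$\E|\mathcal R(F)-\mathcal R(F')|\le3|u|\,\|F-F'\|_{L^2}.$$
Now \eqref{struct} follows from \eqref{tail} by letting $p\to\infty$.

If $\rho$ has no atoms, then $\G$ is trivial, $\widetilde N(T)_{(2)}=U_T$, and $z(\widetilde N(T))^2=1-\Var U_T$. In this case \eqref{struct} is Part 2. \qed

\subsection{Proof of Part 3}

All limits are taken along the given sequence.

\smallskip
\noindent{\it Step 1: atoms outside $\{-1,1\}$.} If $\rho_c$ has an atom, then $\max_jm_j\gg1$ and $\sum_jm_j^2\asymp1$, so \eqref{crit} fails. By Part 1, $\Var N(T)\asymp T^2$. Since $N(T)\ge0$, the variables $\widetilde N(T)$ are bounded below by a constant, and they cannot converge to $Z$. From now on $\rho_c$ has no atoms.

\smallskip
\noindent{\it Step 2: the possible limits.} Conditionally on $\G$, the variable $\widetilde N(T)_{(2)}$ has the law of $\sum_k\theta_k^T(\zeta_k^2-1)$. Here the $\theta_k^T$ are the eigenvalues of its kernel, listed by decreasing modulus. Put
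$$S_T^2:=z(\widetilde N(T))^2+2\sum_k(\theta_k^T)^2,$$
so that $\E S_T^2\le1$. The pair $(S_T,\theta^T)$ takes values in
$$\mathcal D:=\Big\{(S,\theta):\ S\ge0,\ |\theta_1|\ge|\theta_2|\ge\cdots,\ 2\sum_k\theta_k^2\le S^2\Big\},$$
which we equip with the product topology. The subsets of $\mathcal D$ given by $S\le\mathrm{const}$ are compact, so the laws of these pairs are tight.

For $(S,\theta)\in\mathcal D$, the variable
$$\mathcal L(S,\theta):=\sum_k\theta_k(\zeta_k^2-1)+\Big(S^2-2\sum_k\theta_k^2\Big)^{1/2}Z$$
has characteristic function
$$\Xi_u(S,\theta)=e^{-u^2S^2/2}\prod_k(1-2iu\theta_k)^{-1/2}e^{-iu\theta_k+u^2\theta_k^2}.$$
The $k$-th factor is $1+O(|\theta_k|^3)$ as $\theta_k\to0$, and $\theta_k^2\le S^2/2k$. Hence $\Xi_u$ is continuous on $\mathcal D$. By \eqref{struct},
\begin{equation}\label{xi}
\E\big[e^{iu\widetilde N(T)}\mid\G\big]-\Xi_u(S_T,\theta^T)\to0\quad\text{in }L^1 .
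\end{equation}
We deduce that
\begin{equation}\label{iff}
\widetilde N(T)\Rightarrow Z\quad\Longleftrightarrow\quad\theta_1^T\to0\ \text{ and }\ S_T\to1\ \text{ in probability}.
\end{equation}
The implication from right to left follows from \eqref{xi} and the continuity of $\Xi_u$.

Conversely, suppose that $\widetilde N(T)\Rightarrow Z$. Let $(S,\theta)$ be a subsequential limit in law of $(S_T,\theta^T)$, taken independent of $Z,\zeta_1,\zeta_2,\dots$ By \eqref{xi}, $\mathcal L(S,\theta)$ is standard Gaussian. Jensen's inequality, applied conditionally on $(S,\theta,\zeta_1)$, gives
$$\E e^{y\mathcal L(S,\theta)}\ge\E e^{y\theta_1(\zeta_1^2-1)}\qquad(y\in\R).$$
If $\theta_1\ne0$ with positive probability, the right-hand side is infinite for some $y$. So $\theta_1=0$ almost surely, and $\mathcal L(S,\theta)=SZ$. Then $\E e^{-u^2S^2/2}=e^{-u^2/2}$ for all $u$, which forces $S=1$. This proves \eqref{iff}.

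\smallskip
\noindent{\it Step 3: no atom at $1$.} Here $S_T=1$ and $|\theta_1^T|=\|f_2\|_\op/\sqrt{\Var N(T)}$. By \eqref{iff}, Part 1 and Proposition \ref{p:second}, the central limit theorem holds if and only if $\kappa(T)^2=o(V(T))$. By Lemma \ref{compare}, this is the second condition in \eqref{crit}.

\smallskip
\noindent{\it Step 4: an atom at $1$.} Let $a>0$, and suppose that $\widetilde N(T)\Rightarrow Z$. By \eqref{xi} and \eqref{iff},
$$\E\big[e^{iu\widetilde N(T)}\mid\G\big]\to e^{-u^2/2}\quad\text{in probability}.$$
Fix $b\in(a,1)$. Up to a constant factor, which does not affect the zeros, $X_b$ is obtained from $X$ by multiplying $(\xi_1,\xi_2)$ by a constant. So the law of its zero set is obtained from that of $X$ by a change of measure with a $\G$-measurable density. By dominated convergence,
$$\frac{N_b(T)-T/\pi}{\sqrt{\Var N(T)}}\Rightarrow Z .$$
Since $\E N_b(T)=T/\pi$, Fatou's lemma gives $\liminf\Var N_b(T)/\Var N(T)\ge1$. As $\Var N(T)\gg V(T)$, this contradicts Proposition \ref{p:atom} when $b$ is close to $1$. \qed

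\subsection{Proof of Part 4}

The first assertion follows from Part 1. The limit of $\Var N(T)/T$ exists by Proposition \ref{p:tail}, and it is positive because $V(T)\gg T$.

If $\mu\in L^2(\R)$, then $\nu$ has a density $\phi\in L^2(\R)$. By Cauchy--Schwarz,
$$\max_jm_j(T)^2\le\frac1T\max_j\int_{\Delta_j}\phi^2=o(1/T).$$
On the other hand, $\sum_jm_j(T)^2\gg1/T$ by Lemma \ref{compare}. So the second condition in \eqref{crit} holds automatically, and Part 3 concludes the proof. \qed

\end{document}
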